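# A short proof of the description of monogeneous resolving subcategories of gentle trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dequêne and Schoonheere described the resolving closure of an indecomposable module over a gentle tree algebra by colouring marked points on a disc. We give a short proof of their theorem. One inclusion follows by computing Ext into uniserial modules, and the other from a single pushout. The proof also shows that every indecomposable in the closure of $M$ is a summand of one extension of a syzygy of $M$ by a projective module.

## 1. Introduction

Let $A$ be a gentle algebra over an algebraically closed field $K$ whose quiver $Q$ is a tree. A full subcategory of $\operatorname{mod}A$ is *resolving* if it contains the projectives and is closed under direct summands, extensions and kernels of epimorphisms. Write $\operatorname{Res}M$ for the smallest resolving subcategory containing $M$.

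**Previous work.** The main theorem of Dequêne and Schoonheere [DS1, Theorems 1.2 and 6.12] determines $\operatorname{Res}M$ for every indecomposable $M$. It is Theorem A below. The sequels [DS2, DS3] quote it and build on it, and I know of no other proof.

The original proof has three stages.

1. It reduces the closure axioms to conditions on indecomposables, using an explicit description of kernels of epimorphisms.
2. It checks these conditions for the proposed subcategory, using the classification of extensions between string modules.
3. It constructs the members of that subcategory case by case, through repeated extensions and syzygies.

**What is new.** We prove Theorem A in full without these stages. In particular, we never check that the proposed subcategory is closed under any operation. We show instead (Theorem B) that, for non-projective indecomposables $M$ and $X$, each of the following is equivalent to $X\in\operatorname{Res}M$:

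* $\operatorname{Ext}^{>0}(X,U)=0$ for every uniserial module $U$ with $\operatorname{Ext}^{>0}(M,U)=0$;
* there is an exact sequence $0\to P\to X\oplus Z\to\Omega^cM\to0$ with $P$ projective and $c\ge0$.

The link between them is a simple condition on paths in a tree. This argument occupies Section 4. Section 5 translates the path condition into the colours of [DS1]. Section 6 gives a short proof of the companion result on join-irreducibles.

For Theorems A and B we quote only the disc model of $A$ and its indecomposable modules. The description of projective resolutions in Lemma 1 is known [BS, CPS, Ch, LZZ], but we include a proof. Bounding a resolving subcategory by Ext-orthogonals is a classical idea [AR].

## 2. The statement

### The disc model

We use the following standard description [BR, BCS, OPS, PPP]. There is a disc with $\circ$-points and $\bullet$-points alternating on its boundary, and a noncrossing tree $\Delta$ whose vertices are the $\circ$-points. Each cell cut out by $\Delta$ has one boundary side, which contains one $\bullet$-point.

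For a vertex $v$ of $\Delta$, order the set $E_v$ of edges at $v$ counterclockwise. An inequality between edges always refers to a common $E_v$. The vertices of $Q$ are the edges of $\Delta$. In each $E_v$ there is an arrow from every edge but the least to its predecessor. Two consecutive arrows compose to zero exactly when they come from different sets $E_v$.

An *accordion* is a chord $\delta$ between two $\bullet$-points such that any two edges crossed consecutively share an endpoint. The string module $M(\delta)$ has $K$ at each edge crossed by $\delta$, and identity maps on the arrows between these edges. This gives a bijection between accordions and isomorphism classes of indecomposable modules.

### The colouring

We recall [DS1, Definition 5.28 and Section 6.2]. Let $\delta$ be a non-projective accordion, oriented from $s$ to $t$. Let $N(\delta)$ be the set of accordions of those indecomposable projectives $P$ that occur in the minimal projective resolution of $M(\delta)$ or satisfy $\operatorname{Ext}^{>0}(M(\delta),P)\neq0$. Their endpoints are coloured in three steps.

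* **(C1)** Points on the open counterclockwise boundary arc from $t$ to $s$ are *above* $\delta$ and are coloured red. Points on the opposite open arc are *below* $\delta$ and are coloured green.
* **(C2)** The point $s$ is red if all its neighbours in $N(\delta)$ are green, and orange otherwise. The point $t$ is green if all its neighbours are red, and orange otherwise.
* **(C3)** A cell cut out by $N(\delta)$ is *large* if it has more than three sides. One end $z$ of its boundary side is then an orange endpoint of $\delta$. All vertices of the cell, except the other end of that side, become orange. Then the vertex joined to $z$ by a non-boundary side of the cell becomes pink.

(The meaning of "higher extension" in the definition of $N(\delta)$ is spelled out in [DS3, Section 2.2]. That the cells in (C3) are those of $N(\delta)$ can be seen in [DS1, Example 6.6].)

The arcs of $N(\delta)$ are *listed* as follows. First come the arcs at $s$, in clockwise order. Next come the further sides of the large cell at $s$, if there is one, in order along the cell. Then come the arcs crossing $\delta$, in order of crossing. The list ends symmetrically at $t$.

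A non-projective accordion $\eta$ with both ends coloured is oriented so that the lists of $N(\eta)$ and $N(\delta)$ agree on their common arcs. This defines its source and target.

**Theorem A** (Dequêne–Schoonheere). *The category $\operatorname{Res}M(\delta)$ is the additive closure of the projective modules and the modules $M(\eta)$, where $\eta$ runs over the non-projective accordions whose source is red or orange and whose target is green or orange.*

If $\delta$ is projective, then $\operatorname{Res}M(\delta)=\operatorname{add}A$ and there is nothing to prove.

## 3. Resolutions are paths

The projective module $P_e$ has basis $\{f: f\le e\}$. For $f\le e$, the *canonical map* $P_f\to P_e$ sends the generator $f$ to the basis vector $f$. For an interval $I\subseteq E_v$, let $U_I$ be the uniserial module with basis $I$. We write $U(v,e)$ for $U_I$ when $I=\{f\in E_v:f<e\}$.

Let $v^+$ be the $\bullet$-point following $v$ counterclockwise along the boundary. It lies in the cell on the clockwise side of the least edge of $E_v$.

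**Lemma 1.** *Let $\delta$ be an accordion from $v_0^+$ to $v_m^+$, and let $v_0,e_1,v_1,\dots,e_m,v_m$ be the path in $\Delta$ from $v_0$ to $v_m$. The minimal projective resolution of $M(\delta)$ is $\bigoplus_i P_{e_i}$, with $P_{e_i}$ in some degree $d_i\ge 0$. Its differential has one component for each $0<i<m$, namely the canonical map from the smaller of $e_i,e_{i+1}$ to the larger. With $p=d_1$ and $q=d_m$:*

*(a) The sequence $(d_i)$ falls from $p$ to $0$, then alternates between $0$ and $1$, then rises from $0$ to $q$. Each of the three phases may be trivial.*

*(b) If $p>0$, then $e_1$ is the least edge at $v_0$, and $e_i$ is the predecessor of $e_{i+1}$ for $0<i<p$. The symmetric statement holds at $v_m$.*

*Proof.* Each edge crossed by $\delta$ has a left end and a right end. The curve $\delta$ turns counterclockwise about left ends and clockwise about right ends. Let $a_1,\dots,a_r$ be the peaks of the string, in order, and let $b_k$ be the deep between $a_k$ and $a_{k+1}$. Then $a_k,b_k$ share their right end, and $b_k,a_{k+1}$ share their left end. So $a_1,b_1,a_2,\dots,a_r$ is a path from the left end $v$ of $a_1$ to the right end $w$ of $a_r$.

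Let $a\in E_v$ and $a'\in E_w$ be the first and last edges crossed. Comparing bases, we see that the projective cover $\bigoplus P_{a_k}\to M(\delta)$, $a_k\mapsto(-1)^ka_k$, has kernel
$$U(v,a)\oplus P_{b_1}\oplus\dots\oplus P_{b_{r-1}}\oplus U(w,a'),$$
where $P_{b_k}$ is embedded in $P_{a_k}\oplus P_{a_{k+1}}$ by the canonical maps.

The cell $\Gamma$ in which $\delta$ starts lies on the clockwise side of $a$ at $v$. If $a$ is least in $E_v$, then $U(v,a)=0$ and $v^+\in\Gamma$, so $v=v_0$. Otherwise the predecessor $f=vv'$ of $a$ is the next side of $\Gamma$, and there is an exact sequence
$$0\to U(v',f)\to P_f\to U(v,a)\to0 .$$
Since $\Gamma$ lies on the clockwise side of $f$ at $v'$, we can repeat the argument with $(v',f)$ in place of $(v,a)$. Thus the resolution of $U(v,a)$ follows the sides of $\Gamma$ until it reaches $v_0$. Likewise, the resolution of $U(w,a')$ leads to $v_m$.

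Altogether we obtain a walk from $v_0$ to $v_m$ without backtracking, which in a tree is the unique path. Both (a) and (b) hold by construction. ∎

In particular, the accordion of $P_{vw}$ joins $v^+$ to $w^+$. From now on we rotate $\Delta$, identifying $v$ with $v^+$ and each edge $e$ with the accordion of $P_e$. We speak of the *path* of an indecomposable module and of the *degrees* of its edges.

**Lemma 2.** *Let $X$ be indecomposable and let $I\subseteq E_v$ be an interval. Then $\operatorname{Ext}^{>0}(X,U_I)\ne0$ if and only if $I$ contains exactly one edge of the path of $X$, and that edge has positive degree.*

*Proof.* The space $\operatorname{Hom}(P_e,U_I)$ is $K$ if $e\in I$, and $0$ otherwise. The path has at most two edges at $v$. If both lie in $I$, the canonical map between them induces an isomorphism of the two copies of $K$. ∎

## 4. The resolving closure

Fix a non-projective $M=M(\delta)$, with the notation of Lemma 1; thus $m\geq2$. Adjoin to each $E_v$ a largest symbol $\infty$, meaning "no edge". Put $e_0=e_{m+1}=\infty$ and $P_\infty=0$.

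* An *entry* is a pair $(i,g)$ with $0\le i<m$, $d_{i+1}>0$, and $e_{i+1}<g\le e_i$ at $v_i$.
* An *exit* is a pair $(j,h)$ with $0<j\le m$, $d_j>0$, and $e_j<h\le e_{j+1}$ at $v_j$.

Note that $g=\infty$ forces $i=0$, and $h=\infty$ forces $j=m$.

**Theorem B.** *For a non-projective indecomposable module $X$, the following are equivalent.*

1. *$X\in\operatorname{Res}M$.*
2. *$\operatorname{Ext}^{>0}(X,U)=0$ for every uniserial module $U$ with $\operatorname{Ext}^{>0}(M,U)=0$.*
3. *Read in one of its two directions, the path of $X$ is*
$$g,\ e_{i+1},\dots,e_j,\ h$$
*for an entry $(i,g)$ and an exit $(j,h)$ with $i<j$. A symbol $\infty$ is to be omitted.*
4. *There is an exact sequence $0\to P\to X\oplus Z\to\Omega^cM\to0$ with $P$ projective and $c\ge0$.*

*Proof.* (4)⇒(1) is immediate. (1)⇒(2) holds because, for any $U$, the modules $Y$ with $\operatorname{Ext}^{>0}(Y,U)=0$ form a resolving subcategory.

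(2)⇒(3). Apply Lemma 2 to the simple modules. It shows that each edge of positive degree for $X$ is an edge of positive degree for $M$. Since $\Delta$ is a tree, the part of the path of $X$ from its first to its last edge of positive degree is therefore some $e_{i+1},\dots,e_j$, with $d_{i+1},d_j>0$.

Consecutive edges have different degrees, so at most one edge $g$ of the path of $X$ precedes this part. Such an edge has degree $0$, so $g>e_{i+1}$. If there is none, put $g=\infty$.

The interval $I=\{f\in E_{v_i}:f<g\}$ contains exactly one edge of the path of $X$, namely $e_{i+1}$, and this edge has positive degree. By (2) and Lemma 2, $I$ contains exactly one edge of the path of $M$. Hence $e_i\notin I$, that is, $g\le e_i$. So $(i,g)$ is an entry. The other end is symmetric.

(3)⇒(4). Differences of consecutive degrees are determined by the order on edges. So there is an integer $c$ such that $e_k$ has degree $d_k-c$ for $X$ whenever $i<k\le j$.

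If $g\ne\infty$, the degrees of $X$ begin with a rise, so they begin $0,1$ by Lemma 1(a). Hence $c=d_{i+1}-1\ge0$, and $d_i=c$ unless $i=0$. Likewise, if $h\ne\infty$, then $c=d_j-1\geq 0$, and $d_{j+1}=c$ unless $j=m$. If $g=h=\infty$, then $X\cong M$ and $c=0$.

Let $C$ and $D$ be the minimal projective resolutions of $X$ and of $Y=\Omega^cM$. Thus $D$ consists of the $P_{e_k}$ with $d_k\ge c$, placed in degree $d_k-c$. The identity maps of $P_{e_{i+1}},\dots,P_{e_j}$, together with the canonical maps $P_g\to P_{e_i}$ and $P_h\to P_{e_{j+1}}$, form a chain map $C\to D$.

Each of $P_{e_i}$ and $P_{e_{j+1}}$ is zero or lies in $D_0$. So this chain map identifies $C_{\ge1}$ with a direct summand of the complex $D_{\ge1}$. Hence the induced map $\Omega X\to\Omega Y$ has a retraction. Pushing out $0\to\Omega Y\to D_0\to Y\to0$ along the retraction gives a commutative diagram with exact rows:
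$$
\begin{array}{ccccccccc}
0&\to&\Omega X&\to&C_0&\to&X&\to&0\\
&&\Vert&&\downarrow&&\downarrow\\
0&\to&\Omega X&\to&Z&\to&Y&\to&0 .
\end{array}
$$
The right square is both a pullback and a pushout. So $0\to C_0\to X\oplus Z\to Y\to0$ is exact. ∎

## 5. Reading off the colours: proof of Theorem A

It remains to show that condition (3) is the colour condition. Here $s=v_0$ and $t=v_m$.

Call $v_i$ a *fall* ($\downarrow$) if $e_i<e_{i+1}$, and a *rise* ($\uparrow$) otherwise. Thus $v_0$ is a rise and $v_m$ is a fall. By Lemma 1(a), the vertices $v_1,\dots,v_{m-1}$ spell a word
$$\downarrow^{\,p}\,(\uparrow\downarrow)^{\,r-1}\,\uparrow^{\,q},\qquad r\ge 1.\tag{$*$}$$

**The set $N(\delta)$.** An edge $g$ outside the path of $M$ meets that path in at most one vertex. If it misses the path, then $\operatorname{Hom}(P_{e_k},P_g)=0$ for all $k$, so $g\notin N(\delta)$. If it meets the path at $v_i$, then $\operatorname{Hom}(-,P_g)$ and $\operatorname{Hom}(-,U(v_i,g))$ agree on the resolution of $M$. By Lemma 2, $g\in N(\delta)$ exactly when $g$ lies strictly between $e_i$ and $e_{i+1}$ and the smaller of these has positive degree.

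Call such a $g$ a *leg* at $v_i$, and its other end a *foot* at $v_i$. Then $N(\delta)$ is the subtree of $\Delta$ formed by the path and the legs.

**The colours.** Since $\Delta$ is noncrossing, if the paths from $v$ to $x$ and to $y$ begin with edges $e<f$ respectively, then $v,x,y$ are in counterclockwise order. Hence an interior vertex $v_i$ is above $\delta$ exactly when it is a fall. A foot at $v_i$ is above $\delta$ exactly when $v_i$ is a rise. By (C2), $s$ is red if $p=0$ and orange otherwise, while $t$ is green if $q=0$ and orange otherwise.

A large cell has three consecutive sides $f<f'<f''$, where $f$ and $f''$ meet $f'$ at different ends. By the description of $N(\delta)$, the edge $f'$ then joins two falls or two rises in $(*)$. So it is one of $e_2,\dots,e_p$, or one of the symmetric edges near $t$.

Suppose $p\ge2$. By Lemma 1(b), the edges $e_1,\dots,e_p$ are consecutive sides of a cell whose boundary side ends at $s$. The next side is the successor of $e_p$ at $v_p$. It is a leg or the degree-zero edge $e_{p+1}$, so it is the largest edge of $N(\delta)$ at its far end. It is therefore the last non-boundary side of the cell.

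Thus (C3) has exactly the following effect. If $p\ge2$, it makes $v_1$ pink and $v_2,\dots,v_p$ orange. If $q\ge2$, it makes $v_{m-1}$ pink and $v_{m-q},\dots,v_{m-2}$ orange.

**The orientation.** Seen from an interior vertex $v_i$, the chord $\delta$ sweeps in the direction from $e_i$ to $e_{i+1}$, again because $\Delta$ is noncrossing. So the list of $N(\delta)$ is
$$\text{legs at }v_0,\quad e_1,\quad\text{legs at }v_1,\quad e_2,\quad\dots,\quad e_m,\quad\text{legs at }v_m .$$
Let $\eta$ be a non-projective accordion with both ends coloured. Its path lies in the subtree $N(\delta)$ and has at least two edges. By the same description, the list of $N(\eta)$ contains these edges in order from source to target. So $\eta$ is oriented so that its path runs *forward* through the displayed list.

**Comparison.** Define the *tip* of an entry $(i,g)$ to be the end of $g$ other than $v_i$, or $v_0$ if $g=\infty$. Define the tip of an exit symmetrically.

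*Claim. The source of $\eta$ is red or orange if and only if it is the tip of an entry. The target of $\eta$ is green or orange if and only if it is the tip of an exit.*

By symmetry, it suffices to treat the source. In an entry $(i,g)$, the vertex $v_i$ is a rise, and $g$ is either a leg at $v_i$ or $e_i$. So the tips of entries are $v_0$, the feet at rises, and the $v_k$ for which $v_{k+1}$ is a rise. By $(*)$ and the colours found above, all these points are red or orange. Any other red or orange point is of one of the following two kinds, and cannot be the source of $\eta$.

* *The point $v_m$, or the point $v_{m-1}$ when $q=0$.* No forward path from such a point has two edges.
* *A point $v_k$ with $0<k<p$.* The path of $\eta$ would begin with $e_{k+1}$, followed by a larger edge, since $v_{k+1}$ is a fall. So its first edge would have positive degree without being least at $v_k$. This contradicts Lemma 1(b).

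This proves the claim.

If $M(\eta)$ satisfies (3), its path lies in $N(\delta)$ and runs forward from the tip of an entry to the tip of an exit. So $\eta$ satisfies the colour condition.

Conversely, suppose $\eta$ satisfies the colour condition. By the claim, it runs from the tip of an entry $(i,g)$ to the tip of an exit $(j,h)$. If $i=0$ or $j=m$, then $i<j$. Otherwise $v_i$ and $v_j$ are the second and the penultimate vertices of the forward path of $\eta$, so $i\le j$. Moreover $i\ne j$, because $v_i$ is a rise and $v_j$ is a fall.

Thus $i<j$ in all cases, and $g,e_{i+1},\dots,e_j,h$ is the path of $\eta$. This is (3), so Theorem A follows from Theorem B. ∎

## 6. Join-irreducibles

For completeness we also prove [DS1, Theorem 1.1]. As in [DS1], we use that there is no cycle of nonzero non-isomorphisms between indecomposable $A$-modules. This holds because $A$ is derived equivalent to a path algebra of Dynkin type $\mathbb A$ [AH, H]. Nonzero maps therefore generate a partial order $\preceq$ on the indecomposables.

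**Proposition.** *The join-irreducible resolving subcategories are exactly the $\operatorname{Res}M$ with $M$ indecomposable and non-projective.*

*Proof.* Let $\mathcal D$ be a down-set for $\preceq$. We claim that $\operatorname{add}(A,\mathcal D)$ is resolving. Take an exact sequence $0\to X\to Y\to Z\to0$ with $Z$ in this category. After splitting off a projective summand from $Y$ and $Z$, we may assume $Z\in\operatorname{add}\mathcal D$.

Write $Y=Y'\oplus Y''$, where $Y''\in\operatorname{add}\mathcal D$ and $Y'$ has no summand in $\mathcal D$. Then $\operatorname{Hom}(Y',Z)=0$. So $X=Y'\oplus X''$ with $X''\subseteq Y''$, and hence $X''\in\operatorname{add}\mathcal D$. Thus $X$ lies in $\operatorname{add}(A,\mathcal D)$ if and only if $Y$ does, which proves the claim.

Let $M$ be indecomposable and non-projective. The down-sets $\{X\preceq M\}$ and $\{X\prec M\}$ give resolving subcategories $\mathcal C\supset\mathcal C'$ whose indecomposables differ only by $M$. A resolving subcategory properly contained in $\operatorname{Res}M\subseteq\mathcal C$ omits $M$, so it lies in $\mathcal C'$. The join of two such subcategories also lies in $\mathcal C'$. Hence $\operatorname{Res}M$ is join-irreducible.

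Conversely, every resolving subcategory is the join of the finitely many $\operatorname{Res}M$ with $M$ a non-projective indecomposable in it. ∎
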